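\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Separation of time scales implies Markov chain reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Metastable processes are described by Markov chains which jump between wells, and this description is usually established model by model. We show that it follows from a separation of time scales alone. Suppose that, from every starting point, the law of a Markov process moves by at most $\eta$ in total variation between the times $\theta$ and $2\theta$. Under a qualitative compactness condition, there are wells and a Markov chain on them which reproduces the law of the process within $C\eta$ at \emph{all} times $t\ge\theta$. The constant $C$ is universal, in particular independent of the number of wells, and the order of the error is optimal. Neither reversibility nor an invariant distribution is needed. For reversible processes, a sufficiently wide gap anywhere in the spectrum implies the hypothesis, and the chain gives every eigenvalue below the gap with relative error $C\eta$. For small-noise diffusions, the hypothesis holds for every strongly confining measurable drift, with no Gibbs or Morse assumption. Hence an exponentially large mixing time is always asymptotic to that of a chain with boundedly many states, and there is no cut-off.
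\end{abstract}
\maketitle

\section{Introduction}

Let $X(\cdot)$ be a Markov process on a space $E$ with transition kernels $P_t$, and write $X(t;x)=P_t(x,\cdot)$ for its law at time $t$ when it starts from $x$. We compare laws in the total variation distance
\[
\dtv(\mu,\nu):=\sup_{A}|\mu(A)-\nu(A)|\,.
\]
When $\mu$ is an invariant distribution, the distance from equilibrium and the mixing time are
\begin{equation}\label{e:mix}
D(t):=\sup_{x\in E}\dtv(X(t;x),\mu)\,,\qquad T^{\rm mix}(\delta):=\inf\{t\ge0:D(t)\le\delta\}\,;
\end{equation}
see \cite{LPW}. This article concerns processes which mix slowly because they are metastable.

\subsection{Metastable diffusion processes}

The basic example is the diffusion
\begin{equation}\label{e:SDE}
d\bm x_\epsilon(t)=\bm b(\bm x_\epsilon(t))\,dt+\sqrt{2\epsilon}\,d\bm w_t
\end{equation}
in $\mathbb R^d$ with small $\epsilon>0$. If $\bm b$ is strongly contracting, it mixes in a time of order $\log(1/\epsilon)$ and has a cut-off \cite{BJ}. If there are several attractors, mixing requires rare transitions between them and takes an exponentially long time \cite{FW}.

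Lee \cite{Lee} described the second regime precisely when the invariant distribution is the Gibbs measure of a Morse potential. On each exponential time scale, the law of $\bm x_\epsilon(\cdot)$ is close in total variation to a mixture of local equilibria, and the weights of the mixture evolve as a finite Markov chain. The mixing time is read off from the last of these chains. The argument takes as input the wells and the convergence to the chains, which come from the detailed analysis in \cite{LLS}. For lack of this input, non-Gibbs diffusions and non-Morse potentials are left open in \cite[Section 1.4 and Remark 2.13]{Lee}.

\subsection{Slow mixing and plateaus}

Such a \emph{Markov chain reduction} has an obvious consequence. After the process has relaxed inside a well, and before it leaves, its law hardly changes. In other words, there is a time $\theta$ such that
\begin{equation}\label{e:plateau}
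\dtv(X(t;x),X(\theta;x))\le\eta\quad\text{for all }x\in E\text{ and }t\in[\theta,2\theta]\,,
\end{equation}
with $\eta$ small. We call this a \emph{plateau}. It expresses a separation of time scales without mentioning wells, rates or an invariant distribution.

We ask whether the converse holds. There are two difficulties. First, the wells have to be found, and their number may be arbitrarily large. Second, even if the wells are given, the matrix of transition probabilities between them over a time $\theta$ describes one step only up to an error of order $\eta$. The jump probabilities are themselves at most of order $\eta$. The accumulated error bound is therefore useless by the time the first transition occurs, and the mixing time may be much larger still.

\subsection{Main contribution of this article}

Theorem \ref{t:main} proves the converse. A plateau of height $\eta$ produces wells and a Markov chain which approximates the process within $C\eta$, uniformly over all starting points and all times $t\ge\theta$. Here $C$ is a universal constant. Thus the error of the best Markov chain reduction is comparable to the height of the plateau, for processes with two wells and for processes with exponentially many.

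We then give two general sources of plateaus. For reversible processes, Theorem \ref{t:spec} derives one from a gap in the spectrum. The required width of the gap does not depend on the number of eigenvalues below it. For the diffusion \eqref{e:SDE}, Theorem \ref{t:diff} shows that a plateau of exponentially small height exists for every strongly confining measurable drift. This yields the total variation profile and the sharp mixing time in terms of a finite chain (Theorem \ref{t:mix}), with no Gibbs or Morse assumption. We do not obtain closed formulas of Eyring--Kramers type for the rates of this chain, which in general depends on $\epsilon$.

The proof of Theorem \ref{t:main} has three steps. The wells come from a largest family of disjoint sets each of which can carry most of the mass at time $\theta$. The approximate description of $P_\theta$ is then turned into an exact regeneration structure, so that no error is made in the order in which wells are visited. Finally, the random clock of the regenerations is replaced by a Poisson clock, at a cost which does not grow with time.

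\subsection{Related works}

Markov chain reduction in the sense used here was developed in \cite{BL,LLM}. It was characterized through resolvent equations in \cite{LMS}, and extended to countably many states in \cite{KL2}. It is applied to mixing times in \cite{Lee,KL1}. In these works the wells and a time scale are given in advance. Error bounds in $L^2$ for the chain attached to a given partition are in \cite{SNS}. For explicit rates beyond the Gibbs--Morse setting, see \cite{BR,LMN} for non-Gibbs drifts and \cite{AJV,WZ} for degenerate potentials.

The idea that a separation of time scales should by itself produce metastable states goes back to Davies \cite{Dav} and to Gaveau and Schulman \cite{GS}; see also \cite{BEGK,MRLG} and, for graph partitioning, \cite{OT}. The hypotheses or the error bounds in these works depend on the number of states. Condition \eqref{e:plateau} was proposed as a definition of metastability by Macieszczak \cite{Mac}.

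The closest earlier results concern a single operator. Kitaev \cite{Kit} proved a dimension-free structure theorem for almost idempotent quantum channels, and Zippin \cite{Zip} described the projections of norm close to one on $\ell_1^n$. For finite $E$, the existence of the wells is essentially the commutative case of Kitaev's theorem. Section \ref{s:wells} gives a short direct proof on general state spaces. These results do not describe the motion between the wells. To our knowledge, the approximation for all times with a universal constant is new, as are its consequences stated below.

Several tools are borrowed. The regeneration is a version of the splitting of \cite{AN,Num}, and the passage from total variation bounds to a minorization is in the spirit of \cite{ALW}. Lemma \ref{l:poisson} is related to the Poisson approximations of \cite{AT}. Section \ref{s:diff} uses the filling scheme \cite{Rost}.

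\section{Model and results}

\subsection{Model}

Let $E$ be a Polish space and let $(P_t)_{t\ge0}$ be a semigroup of Markov kernels on $E$. All sets and functions are Borel. For Markov kernels $K,K'$ we write $\dtv(K,K'):=\sup_x\dtv(K(x,\cdot),K'(x,\cdot))$. The measure $\mu$ conditioned on a set $A$ is denoted by $\mu^A$.

\begin{definition}
For $\theta>0$, let
\[
\eta(\theta):=\sup_{\theta\le t\le2\theta}\dtv(P_t,P_\theta)\,.
\]
A set $A\subset E$ is \emph{heavy} at time $\theta$ if $P_\theta(x,A)>9/10$ for some $x\in E$. Let $n(\theta)\in\mathbb N\cup\{\infty\}$ be the supremum of the number of pairwise disjoint heavy sets.
\end{definition}

Our compactness condition is $n(\theta)<\infty$. It holds if $E$ is finite, or if the laws $P_\theta(x,\cdot)$ have uniformly integrable densities with respect to a finite measure. The value of $n(\theta)$ does not enter the estimate below. We do not know whether its finiteness can be dropped.

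\subsection{Main result on metastability}

For a finite Markov chain $\y(\cdot)$ and an initial distribution $a$, let $\mathcal Q_a$ be the law of the chain and $\y(t;a)$ its distribution at time $t$.

\begin{theorem}[Markov chain reduction]\label{t:main}
There are universal constants $\eta_0,C>0$ with the following property. Suppose that $\eta(\theta)\le\eta$ for some $\eta\in(0,\eta_0]$, and that $n:=n(\theta)<\infty$. Then there exist disjoint sets $\cE_1,\dots,\cE_n$, probability measures $\pi_i$ on $\cE_i$, probability vectors $h(x)=(h_1(x),\dots,h_n(x))$, $x\in E$, and a continuous-time Markov chain $\y(\cdot)$ on $\{1,\dots,n\}$ such that the following hold.
\begin{enumerate}
\item The total jump rate of $\y(\cdot)$ out of each state is at most $C\eta/\theta$. For all $i$ and $x$,
\[
\pi_i(h_i)\ge1-C\eta\,,\qquad\sum_{j}|h_j(x)-P_\theta(x,\cE_j)|\le C\eta\,.
\]
\item Let $x\in E$, $k\ge1$ and $0=t_0<t_1<\dots<t_k$, with $t_l-t_{l-1}\ge\theta$ for all $l$. The law of $(X(t_1),\dots,X(t_k))$ started from $x$ is within $Ck\eta$, in total variation, of
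\[
\sum_{i_1,\dots,i_k}\mathcal Q_{h(x)}\big[\,\y(t_1)=i_1,\dots,\y(t_k)=i_k\,\big]\;\pi_{i_1}\times\dots\times\pi_{i_k}\,.
\]
\item If $\mu$ is an invariant distribution of the process, then $\widehat\mu(i):=\mu(h_i)$ is invariant for $\y(\cdot)$. If also $P_\theta(x,\cdot)\ll\mu$ for all $x$, one can take $\pi_i=\mu^{\cE_i}$. If moreover the process is reversible with respect to $\mu$, then $\y(\cdot)$ is reversible with respect to $\widehat\mu$.
\end{enumerate}
\end{theorem}

\begin{remark}
Assertion (2) has the form of \cite[Theorem 2.5]{Lee}, but a single chain serves for all time scales. Its generator is given in \eqref{e:Q}.
\end{remark}

\begin{remark}[Optimality]
Suppose that the bound on the rates in (1), and assertion (2) for $k=1$, hold with some number $\eta'$ in place of $C\eta$. Then $\eta(\theta)\le3\eta'$ by the triangle inequality. So the plateau is necessary, and the error cannot be improved by more than a constant factor.
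\end{remark}

Let $\widehat D(t)$ and $\mathfrak T^{\rm mix}(\delta)$ be the quantities \eqref{e:mix} for the chain $\y(\cdot)$ and the measure $\widehat\mu$.

\begin{corollary}\label{c:TV}
In the setting of Theorem \ref{t:main}, let $\mu$ be an invariant distribution. For all $x\in E$ and $t\ge\theta$,
\[
\big|\,\dtv(X(t;x),\mu)-\dtv(\y(t;h(x)),\widehat\mu)\,\big|\le C\eta\,,\qquad|D(t)-\widehat D(t)|\le C\eta\,.
\]
\end{corollary}

\subsection{Reversible processes}

In this subsection the process is reversible with respect to a probability measure $\mu$, and $P_t=e^{t\mathcal L}$ is strongly continuous on $L^2(\mu)$. Let $0=\lambda_1\le\lambda_2\le\cdots$ be the min--max values of $-\mathcal L$.

\begin{theorem}\label{t:spec}
The constants $\eta_0$ and $C$ can be chosen so that the following hold.
\begin{enumerate}
\item In the setting of Theorem \ref{t:main}, assume that $P_\theta(x,\cdot)\ll\mu$ for all $x$. Let $Q$ be the generator of $\y(\cdot)$ and let $\widehat\lambda_1\le\dots\le\widehat\lambda_n$ be the eigenvalues of $-Q$. Then
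\[
|\lambda_k-\widehat\lambda_k|\le C\eta\,\widehat\lambda_k\quad(k\le n)\,,\qquad\lambda_{n+1}\ge1/\theta\,.
\]
\item Suppose that the spectrum of $-\mathcal L$ does not meet $(\lambda,\Lambda)$, where $0<\lambda<\Lambda$. Let $\Gamma\ge\max\{1,\log(\Lambda/\lambda)\}$ be such that every $P_{1/\Lambda}(x,\cdot)$ has a density of norm at most $e^\Gamma$ in $L^2(\mu)$. Then, for $\theta=3\Gamma/\Lambda$,
\[
n(\theta)<\infty\,,\qquad\eta(\theta)\le C\,\Gamma^2\lambda/\Lambda\,.
\]
If the last bound is at most $\eta_0$, then $n(\theta)$ is the number of eigenvalues in $[0,\lambda]$.
\end{enumerate}
\end{theorem}

\begin{remark}
On a finite state space the norm in (2) is at most $(\min_x\mu(x))^{-1/2}$. Consider for instance a system of $N$ spins with energy of order $N$. A gap of ratio $N^3$ anywhere in the spectrum then forces a decomposition into wells, one for each eigenvalue below the gap, with $\eta=O(1/N)$. The number of these eigenvalues may be exponential in $N$.
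\end{remark}

\subsection{Main result on mixing}

We return to the diffusion \eqref{e:SDE}.

\begin{assumption}\label{a:b}
The drift $\bm b$ is Borel and locally bounded, and the process does not explode. There is a ball $\mathbb B$ such that $\mathbb P_{\bm x}[\bm x_\epsilon(1)\in\mathbb B]\ge3/4$ for all $\bm x\in\mathbb R^d$ and $\epsilon\le1$.
\end{assumption}

The last two conditions hold if some nonnegative $V\in C^2$, tending to infinity, satisfies $|\Delta V|+\bm b\cdot\nabla V\le B-B^{-1}V^{1+\gamma}$ with $B,\gamma>0$. Indeed, It\^o's formula and Jensen's inequality then bound $\mathbb E_{\bm x}V(\bm x_\epsilon(1))$ uniformly. Under Assumption \ref{a:b}, Doeblin's theorem shows that the process is uniformly ergodic for each $\epsilon$. Its invariant distribution $\mu_\epsilon$ is equivalent to Lebesgue measure. We write $D_\epsilon$ and $T_\epsilon^{\rm mix}$ for the quantities \eqref{e:mix}.

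\begin{theorem}\label{t:diff}
Under Assumption \ref{a:b}, for every $\kappa>0$ there are $N\in\mathbb N$ and $c>0$ such that, for all small $\epsilon$, some time $\theta_\epsilon\le e^{\kappa/\epsilon}$ satisfies
\[
\eta(\theta_\epsilon)\le e^{-c/\epsilon}\,,\qquad n(\theta_\epsilon)\le N\,.
\]
\end{theorem}

Hence Theorem \ref{t:main} and Corollary \ref{c:TV} apply, with $\pi_i=\mu_\epsilon^{\cE_i}$ and a chain $\y_\epsilon(\cdot)$ having at most $N$ states. They describe the diffusion at all times $t\ge e^{\kappa/\epsilon}$ with an exponentially small error. Let $\mathfrak T^{\rm mix}_\epsilon(\delta)$ be the mixing time of $\y_\epsilon(\cdot)$.

\begin{theorem}\label{t:mix}
Under Assumption \ref{a:b}, let $\kappa>0$ and suppose that $T_\epsilon^{\rm mix}(1/4)>e^{\kappa/\epsilon}$ for all small $\epsilon$. Then
\[
\lim_{\epsilon\to0}\frac{T_\epsilon^{\rm mix}(\delta)}{\mathfrak T_\epsilon^{\rm mix}(\delta)}=1\quad\text{for every }\delta\in(0,1/2)\,.
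\]
Moreover, $\liminf_{\epsilon\to0}D_\epsilon(K\,T_\epsilon^{\rm mix}(1/4))>0$ for every $K>0$. In particular, there is no cut-off.
\end{theorem}

\begin{remark}
The same holds along any sequence $\epsilon\to0$. Thus, whatever the drift, a cut-off can occur only at times $e^{o(1/\epsilon)}$. If $\bm b$ is locally Lipschitz and its flow has two disjoint asymptotically stable compact sets, the hypothesis holds for small $\kappa$ by \cite{FW}. The attractors may be degenerate, periodic or chaotic, and there may be infinitely many of them.
\end{remark}

\begin{remark}
Any locally bounded drift satisfies Assumption \ref{a:b} after a modification outside a large ball. The approximation at time $t$ then remains valid for the original process, with the probability of leaving that ball before time $t$ added to the error.
\end{remark}

\subsection*{Organization of the article}

We construct the wells in Section \ref{s:wells}. Theorem \ref{t:main} and Corollary \ref{c:TV} are proved in Section \ref{s:main}. Sections \ref{s:spec}, \ref{s:diff} and \ref{s:mix} contain the proofs of Theorems \ref{t:spec}, \ref{t:diff} and \ref{t:mix}, respectively.

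\section{Metastable wells}\label{s:wells}

In Sections \ref{s:wells} and \ref{s:main} we assume the hypotheses of Theorem \ref{t:main}. The letter $C$ denotes universal constants which may change from line to line, and $\eta_0$ is taken small enough. Write $P=P_\theta$ and $p_x=P(x,\cdot)$. Then
\begin{equation}\label{e:idem}
\dtv(p_xP,p_x)\le\eta\quad\text{for all }x\in E\,.
\end{equation}

\begin{lemma}\label{l:wells}
There are points $x_1,\dots,x_n$ such that the measures $\mu_i:=p_{x_i}$ satisfy
\[
\dtv(\mu_i,\mu_j)\ge1-10\eta\quad(i\ne j)\,,\qquad\int\dtv(p_z,\mu_i)\,\mu_i(dz)\le C\eta\,.
\]
\end{lemma}

\begin{proof}
Let $A_1,\dots,A_n$ be disjoint heavy sets. Put $f_i=P\one_{A_i}$ and $s_i=\sup f_i>9/10$. The sets $B_i=\{f_i>1/2\}$ are disjoint, because $\sum_if_i\le1$. Choose $x_i$ with $f_i(x_i)\ge s_i-\eta$. By \eqref{e:idem}, $\mu_i(s_i-f_i)\le2\eta$. The function $s_i-f_i$ is nonnegative, and is at least $2/5$ outside $B_i$. Hence
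\[
\mu_i(B_i^c)\le5\eta\,.
\]
This gives the first assertion. It also shows that $B_1,\dots,B_n$ are heavy. Since $n$ is maximal, no $B_i$ contains two disjoint heavy sets.

Let $W_i=\{z:p_z(B_i)\ge0.99\}$. We claim that $\dtv(p_z,p_{z'})\le0.91$ for $z,z'\in W_i$. Otherwise there is a set $A$ with $p_z(A)>0.91$ and $p_{z'}(A^c)>0.91$, and then $B_i\cap A$ and $B_i\setminus A$ are both heavy.

Consequently, all probability measures $\alpha,\alpha'$ satisfy
\[
\dtv(\alpha P,\alpha'P)\le0.91+\alpha(W_i^c)+\alpha'(W_i^c)\,.
\]
Apply this to the normalized positive and negative parts of $p_z-\mu_i$. Together with \eqref{e:idem}, it gives for every $z\in E$
\[
\dtv(p_z,\mu_i)\le2\eta+\dtv(p_zP,\mu_iP)\le2\eta+0.91\,\dtv(p_z,\mu_i)+p_z(W_i^c)+\mu_i(W_i^c)\,.
\]
By Markov's inequality and \eqref{e:idem}, we have $\mu_i(W_i^c)\le100\,\mu_iP(B_i^c)\le600\eta$, and then $\mu_iP(W_i^c)\le601\eta$. Integrating the last display against $\mu_i(dz)$ completes the proof.
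\end{proof}

Define the wells by
\[
\cE_i:=\{z\in E:\dtv(p_z,\mu_i)\le1/10\}\,.
\]
They are disjoint by Lemma \ref{l:wells}. Let $\rho(z):=\dtv(p_z,\mu_i)$ for $z\in\cE_i$, and $\rho:=1$ outside the wells. The same lemma gives
\begin{equation}\label{e:mui}
\mu_i(\cE_i^c)\le C\eta\,,\qquad\mu_i(\rho)\le C\eta\,.
\end{equation}
The next lemma shows that the measures $\mu_i$ control all starting points.

\begin{lemma}\label{l:all}
For every $\phi:E\to[0,1]$,
\[
\sup_xP\phi(x)\le C\big(\eta+\max_i\mu_i(\phi)\big)\,.
\]
In particular, $P\rho\le C\eta$ everywhere.
\end{lemma}

\begin{proof}
The $n$ wells are heavy by \eqref{e:mui}, so the complement of their union is not. Thus $p_x(\bigcup_i\cE_i)\ge1/10$ for all $x$.

Put $s=\sup P\phi$ and $a=\max_i\mu_i(\phi)$. For $z\in\cE_i$, two applications of \eqref{e:idem} give
\[
P\phi(z)\le\eta+p_z(P\phi)\le\eta+\mu_i(P\phi)+s/10\le2\eta+a+s/10\,.
\]
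Therefore, for every $x\in E$,
\[
P\phi(x)\le\eta+p_x(P\phi)\le3\eta+a+\tfrac1{10}\cdot\tfrac s{10}+\tfrac9{10}\,s\,.
\]
Taking the supremum over $x$, we obtain $\frac9{100}s\le3\eta+a$.
\end{proof}

If an invariant distribution $\mu$ with $p_x\ll\mu$ for all $x$ is given, then $\mu(\cE_i)>0$, and we put $\pi_i:=\mu^{\cE_i}$. Otherwise we put $\pi_i:=\mu_i^{\cE_i}$.

\begin{lemma}\label{l:pi}
We have $\dtv(\pi_i,\mu_i)\le C\eta$.
\end{lemma}

\begin{proof}
The second case follows from \eqref{e:mui}. In the first case, let $r=\pi_i(\rho)$, so that $\dtv(\pi_iP,\mu_i)\le r$. Invariance gives $\mu\ge\mu(\cE_i)\,\pi_iP$. Hence $\pi_i=\one_{\cE_i}\cdot(\pi_iP)+\sigma$, where $\sigma$ is a positive measure on $\cE_i$ of mass $\pi_iP(\cE_i^c)\le r+C\eta$. Since $\rho\le1/10$ on $\cE_i$, Lemma \ref{l:all} yields
\[
r\le\pi_i(P\rho)+\sigma(\rho)\le C\eta+(r+C\eta)/10\,.
\]
Thus $r\le C\eta$, and both $\dtv(\pi_i,\pi_iP)$ and $\dtv(\pi_iP,\mu_i)$ are at most $C\eta$.
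\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

\subsection{Regeneration}

We now replace the estimates in total variation by a pointwise lower bound. Given probability vectors $h(x)$ and probability measures $\nu_1,\dots,\nu_n$, define the Markov kernels $H(x,i):=h_i(x)$ and $M(i,\cdot):=\nu_i$.

\begin{lemma}\label{l:regen}
There exist $h$, $\nu_i$ and $\beta\in(0,C\eta]$ such that
\begin{equation}\label{e:split}
P^4=(1-\beta)HM+\beta R\,,\qquad MH=(1-\beta)I+\beta K\,,
\end{equation}
where $R$ is a Markov kernel on $E$ and $K$ is a stochastic matrix. Moreover, $\dtv(\nu_i,\pi_i)\le C\eta$, and $h$ satisfies the two estimates in Theorem \ref{t:main}-(1). If $\pi_i=\mu^{\cE_i}$ and $\mu$ is reversible, then $\nu_i=h_i\mu/\mu(h_i)$.
\end{lemma}

\begin{proof}
Fix $i$ and write $p_z\wedge\pi_i=k(z,\cdot)\,\pi_i$, with $k$ jointly measurable and $0\le k\le1$. Let
\[
u(z)=1-\int k(z,y)\,\pi_i(dy)=\dtv(p_z,\pi_i)\,,\qquad v(y)=1-\int k(z,y)\,\pi_i(dz)\,.
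\]
By Lemmas \ref{l:wells} and \ref{l:pi}, $\pi_i(v)=\pi_i(u)\le C\eta$. Since $kk'\ge k+k'-1$ for $k,k'\in[0,1]$,
\[
P^2(z,dy)\ge\Big[\int k(z,z')\,k(z',y)\,\pi_i(dz')\Big]\pi_i(dy)\ge\big(1-u(z)-v(y)\big)\,\pi_i(dy)\,.
\]
Put $g_i=(1-2u-2v)_+\one_{\cE_i}$, so that $\pi_i(g_i)\ge1-C\eta$. For $a,b\in[0,1/2]$ we have $(1-2a)(1-2b)\le1-a-b$. As the functions $g_i$ have disjoint supports, it follows that
\begin{equation}\label{e:minor}
P^2(z,\cdot)\ge\sum_ig_i(z)\;g_i\pi_i\,.
\end{equation}

Let $w=P(\sum_ig_i)$. Lemma \ref{l:all}, applied to $\phi=1-\sum_ig_i$, gives $1-C\eta\le w\le1$. Define
\[
h_i:=\frac{Pg_i}{w}\,,\qquad\nu_i(dy):=\frac1{Z_i\,w(y)}\,\big((g_i\pi_i)P\big)(dy)\,,
\]
where $Z_i$ is the normalizing constant. Note that $|Z_i-1|\le C\eta$. Multiplying \eqref{e:minor} by $P$ on both sides, we obtain
\[
P^4(x,dy)\ge\sum_iw(x)\,h_i(x)\;Z_i\,w(y)\,\nu_i(dy)\ge(1-C\eta)\,HM(x,dy)\,.
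\]

Next, $\nu_i$ is within $C\eta$ of $\pi_iP$, and $\dtv(\pi_iP,\pi_i)\le\pi_i(u)\le C\eta$. Hence $\dtv(\nu_i,\pi_i)\le C\eta$. We also get $\pi_i(h_i)\ge\pi_iP(g_i)\ge1-C\eta$, and therefore $(MH)(i,i)=\nu_i(h_i)\ge1-C\eta$. This proves \eqref{e:split} for a suitable $\beta$.

Both $h_i(x)$ and $P(x,\cE_i)$ are at least $Pg_i(x)$, and $\sum_iPg_i(x)\ge1-C\eta$. This gives the remaining estimate on $h$. In the reversible case, $(g_i\pi_i)P$ is proportional to $(Pg_i)\mu$, so $\nu_i$ is proportional to $h_i\mu$.
\end{proof}

By \eqref{e:split}, each step of $P^4$ is a regeneration with probability $1-\beta$. The duration of a cycle between two regenerations, and the well in which it ends, are governed by the matrices
\[
G_\tau:=(1-\beta)\,\beta^{\tau-1}MR^{\tau-1}H\,,\qquad\tau\ge1\,.
\]
Let $U_0:=I$, and for $m\ge1$ let
\begin{equation}\label{e:U}
U_m:=\sum_{l\ge1}\ \sum_{\tau_1+\dots+\tau_l=m}G_{\tau_1}\cdots G_{\tau_l}\,.
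\end{equation}
Expand $(P^4)^{m+1}$ by \eqref{e:split}, and keep only the words which begin and end with $HM$. This gives
\begin{equation}\label{e:words}
P_{4(m+1)\theta}\ge(1-\beta)\,HU_mM\,.
\end{equation}

Most cycles last one step and do not change the well. To isolate them, put $q=1-(1-\beta)^2$ and write
\begin{equation}\label{e:G}
G_\tau=(1-q)\one\{\tau=1\}\,I+q\,w_\tau K_\tau\,.
\end{equation}
Here $K_1=K$ and $qw_1=(1-\beta)\beta$, while $K_\tau=MR^{\tau-1}H$ and $qw_\tau=(1-\beta)\beta^{\tau-1}$ for $\tau\ge2$. The matrices $K_\tau$ are stochastic, $\sum_\tau w_\tau=1$, and $w_\tau\le\beta^{\tau-2}$ for $\tau\ge2$.

\subsection{Replacing the clock}

The duration of a cycle may be correlated with its destination, so $(U_m)$ is not a semigroup. The following lemma shows that it is uniformly close to one.

\begin{lemma}\label{l:poisson}
Let $q\in(0,1)$, let $K_\tau$ be stochastic matrices, and let $(w_\tau)_{\tau\ge1}$ be a probability distribution with mean $s_1$ and second moment $s_2<\infty$. Define $U_m$ by \eqref{e:U} and \eqref{e:G}, and put
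\[
a:=\frac q{1-q+qs_1}\,,\qquad A:=a\Big(\sum_\tau w_\tau K_\tau-I\Big)\,.
\]
For every $m\ge0$ there is a nonnegative matrix $V_m$, with $V_m\le U_m$ and $V_m\le e^{mA}$ entrywise, whose row sums are at least $1-qs_2/(1-q)$.
\end{lemma}

\begin{proof}
For $m=0$ take $V_0=I$. Let $m\ge1$ and $\lambda=am$. To a word $\bm\tau=(\tau_1,\dots,\tau_k)$, $k\ge0$, attach
\[
K_{\bm\tau}=K_{\tau_1}\cdots K_{\tau_k}\,,\qquad\mathbf P(\bm\tau)=e^{-\lambda}\frac{\lambda^k}{k!}\,w_{\tau_1}\cdots w_{\tau_k}\,,\qquad j=m-\sum_l\tau_l\,.
\]
Then $\mathbf P$ is a probability distribution, and $e^{mA}=\sum_{\bm\tau}\mathbf P(\bm\tau)K_{\bm\tau}$. In $U_m$, the factors of $K_{\bm\tau}$ are interlaced with $j$ factors $(1-q)I$, in $\binom{j+k}k$ ways. Hence $U_m=\sum_{\bm\tau}r(\bm\tau)\mathbf P(\bm\tau)K_{\bm\tau}$, where
\[
r(\bm\tau)=\frac{(j+k)!}{j!}\,(1-q)^j\Big(\frac q\lambda\Big)^ke^{\lambda}\quad\text{if }j\ge0\,,
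\]
and $r(\bm\tau)=0$ if $j<0$. We take $V_m=\sum_{\bm\tau}\min\{1,r(\bm\tau)\}\,\mathbf P(\bm\tau)K_{\bm\tau}$.

Let $j_0=(1-q)\lambda/q$. We claim that
\begin{equation}\label{e:r}
r(\bm\tau)\ge1-(j-j_0)^2/j_0\,.
\end{equation}
If $j\le-1$, this holds because $(1+j_0)^2\ge j_0$. For $j\ge0$ we use the function $\psi_c(x)=x\log(x/c)-x+c$, which satisfies $0\le\psi_c(x)\le(x-c)^2/c$. Since $\log\frac{(j+k)!}{j!}\ge\int_j^{j+k}\log x\,dx$, we have
\begin{align*}
\log r(\bm\tau)&\ge(j+k)\log(j+k)-j\log j-k+j\log(1-q)+k\log(q/\lambda)+\lambda\\
&=\psi_{\lambda/q}(j+k)-\psi_{j_0}(j)\ \ge\ -(j-j_0)^2/j_0\,.
\end{align*}
This implies \eqref{e:r}.

Under $\mathbf P$, the variable $\sum_l\tau_l$ is compound Poisson. Thus $j$ has variance $\lambda s_2$ and, by the choice of $a$, mean $m-\lambda s_1=j_0$. By \eqref{e:r}, each row sum of $V_m$ is at least $1-\lambda s_2/j_0=1-qs_2/(1-q)$.
\end{proof}

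\begin{proof}[Proof of Theorem \ref{t:main}]
Apply Lemma \ref{l:poisson} to the decomposition \eqref{e:G}, for which $q\le C\eta$ and $s_2\le C$. Let $\y(\cdot)$ be the chain with generator
\begin{equation}\label{e:Q}
Q:=\frac A{4\theta}=\frac a{4\theta q}\Big(\sum_{\tau\ge1}G_\tau-I\Big)\,.
\end{equation}
Its total jump rates are at most $q/(4\theta)$, since $a\le q$. Together with Lemma \ref{l:regen}, this proves (1).

By \eqref{e:words}, the Markov kernels $P_{4(m+1)\theta}$ and $He^{mA}M$ both dominate $(1-\beta)HV_mM$. The rows of this kernel have mass at least $1-C\eta$, so the two are within $C\eta$ of each other.

Let $t\ge\theta$ and $m=\lfloor t/(4\theta)\rfloor$. For $s\ge\theta$ and $0\le u\le\theta$, we have $P_{s+u}-P_s=P_{s-\theta}(P_{\theta+u}-P_\theta)$. Hence $\dtv(P_t,P_{4(m+1)\theta})\le4\eta$. The bound on the rates gives $\dtv(e^{tQ},e^{mA})\le q$. We conclude that
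\begin{equation}\label{e:key}
\sup_{t\ge\theta}\,\dtv\big(P_t,\,He^{tQ}M\big)\le C\eta\,.
\end{equation}
By Lemma \ref{l:regen}, we may replace each $\nu_i$ by $\pi_i$ in \eqref{e:key}. This is (2) for $k=1$.

For general $k$, write the joint law as a product of the kernels $P_{t_l-t_{l-1}}$, and replace them one at a time by their approximations. In the resulting law, the $l$-th point $z$ is drawn from some $\pi_i$, and the chain restarts from $h(z)$. Restarting it from $i$ instead costs $\pi_i(1-h_i)\le C\eta$. The total error is at most $Ck\eta$.

It remains to prove (3). If $\mu$ is invariant and $\widehat\mu=\mu H$, then $\mu=(1-\beta)\widehat\mu M+\beta\mu R$. Iterating this identity gives
\begin{equation}\label{e:inv}
\mu=\sum_{\tau\ge1}(1-\beta)\beta^{\tau-1}\,\widehat\mu MR^{\tau-1}\,.
\end{equation}
Multiplying by $H$ we get $\widehat\mu=\widehat\mu\sum_\tau G_\tau$, that is, $\widehat\mu Q=0$. The choice $\pi_i=\mu^{\cE_i}$ was made in Section \ref{s:wells}. In the reversible case, Lemma \ref{l:regen} says that $M$ is the adjoint of $H:\ell^2(\widehat\mu)\to L^2(\mu)$. Then $R$ is self-adjoint by \eqref{e:split}, and so are all $G_\tau$ and $Q$.
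\end{proof}

\begin{proof}[Proof of Corollary \ref{c:TV}]
By \eqref{e:inv} and Lemma \ref{l:regen}, $\mu$ is within $C\eta$ of $\sum_i\widehat\mu(i)\pi_i$. The map which sends a probability vector $(a_i)$ to $\sum_ia_i\pi_i$ preserves $\dtv$, because the wells are disjoint. The first estimate therefore follows from Theorem \ref{t:main}-(2). It gives $D(t)\le\widehat D(t)+C\eta$ by convexity. For the reverse inequality, note that for each $i$ there is a point $x$ with $h_i(x)\ge1-C\eta$.
\end{proof}

\section{Proof of Theorem \ref{t:spec}}\label{s:spec}

\begin{proof}[Proof of Theorem \ref{t:spec}-(1)]
We have seen that $M=H^*$. For $t\ge\theta$, the operator $P_t-He^{tQ}H^*$ is symmetric, and its norm on $L^\infty(\mu)$ is at most $C\eta$ by \eqref{e:key}. By duality and interpolation, the same bound holds on $L^2(\mu)$.

The nonzero eigenvalues of $He^{tQ}H^*$ are those of $e^{tQ/2}MHe^{tQ/2}$. By \eqref{e:split}, $MH$ is within $2\beta$ of the identity on $\ell^2(\widehat\mu)$. The min--max principle now gives, for all $t\ge\theta$,
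\[
|e^{-t\lambda_k}-e^{-t\widehat\lambda_k}|\le C\eta\quad(k\le n)\,,\qquad e^{-t\lambda_{n+1}}\le C\eta\,.
\]
If $\widehat\lambda_k>0$, take $t=1/\widehat\lambda_k$, which is allowed since $\widehat\lambda_k\le C\eta/\theta$. If $\widehat\lambda_k=0$, let $t\to\infty$. For $\lambda_{n+1}$, take $t=\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:spec}-(2)]
Since $P_\theta(x,A)\le e^\Gamma\mu(A)^{1/2}$, the $\mu$-measure of a heavy set is bounded below. Hence $n(\theta)<\infty$. The bound on $\eta(\theta)$ is trivial if $\Lambda<3\lambda$, so we assume $\Lambda\ge3\lambda$.

Fix $x\in E$ and $f:E\to[0,1]$. By the spectral theorem there is a signed measure $\sigma$ on the spectrum of $-\mathcal L$, of total variation at most $e^\Gamma$, such that
\[
P_{\theta+u}f(x)=\int e^{-(\theta+u-1/\Lambda)\xi}\,\sigma(d\xi)\,,\qquad u\ge0\,.
\]
The part $\xi\ge\Lambda$ of this integral is at most $e^{\Gamma}e^{-2\Gamma}=e^{-\Gamma}$ in absolute value. Call $F(u)$ the part $\xi\le\lambda$. Then $|F|\le2$ on $[0,\infty)$, and $|F^{(J)}|\le e^\Gamma\lambda^J$ for all $J$.

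Let $J=\lceil e^3\Gamma\rceil$, and let $F_J$ be the Taylor polynomial of $F$ at $0$ of degree $J-1$. On the interval $[0,\Gamma/\lambda]$,
\[
|F-F_J|\le e^\Gamma\,\Gamma^J/J!\le e^\Gamma(e\Gamma/J)^J\le e^{-\Gamma}\,.
\]
We use Markov's inequality for polynomials: if $p$ has degree at most $J$, then $\sup|p'|\le2J^2L^{-1}\sup|p|$ on any interval of length $L$. It gives $|F_J'|\le C\Gamma\lambda$ on $[0,\Gamma/\lambda]$. This interval contains $[0,\theta]$. Therefore, for $0\le u\le\theta$,
\[
|P_{\theta+u}f(x)-P_\theta f(x)|\le C\Gamma\lambda\theta+4e^{-\Gamma}\le C\,\Gamma^2\lambda/\Lambda\,.
\]

Finally, suppose that $\eta:=C\Gamma^2\lambda/\Lambda\le\eta_0$. Part (1) gives $\lambda_{n+1}\ge1/\theta>\lambda$ and $\lambda_n\le C\eta/\theta<\Lambda$. Since the spectrum avoids $(\lambda,\Lambda)$, we have $\lambda_n\le\lambda$.
\end{proof}

\section{Proof of Theorem \ref{t:diff}}\label{s:diff}

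\subsection{Existence of plateaus}

This subsection applies to any Markov semigroup. Write $|\sigma|$ for the mass of a positive measure $\sigma$, and call $|\sigma\wedge\sigma'|$ the \emph{overlap} of $\sigma$ and $\sigma'$. For probability measures it equals $1-\dtv(\sigma,\sigma')$. The overlap is monotone and subadditive in each argument, and it can only increase when a Markov kernel is applied to both. Put $\omega_1:=0$, and for $n\ge2$ let
\[
\omega_n(t):=\inf_{\nu_1,\dots,\nu_n}\ \max_{i\ne j}\,|\nu_iP_t\wedge\nu_jP_t|\,,
\]
where the infimum is over probability measures. Below, $C_n$ denotes constants depending only on $n$.

The next lemma says that there is a plateau if $n$ initial laws can be told apart for a long time, while no $n+1$ can be told apart after a much shorter time.

\begin{lemma}\label{l:count}
Let $n\ge1$, $\alpha\in(0,1]$, $s>0$, and let $\gamma>0$ be small enough in terms of $n$. Put $\theta=2s\lceil\alpha^{-1}\log(1/\gamma)\rceil$. If
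\[
\omega_{n+1}(s)\ge\alpha\qquad\text{and}\qquad\omega_n(2\theta)<\alpha\gamma\,,
\]
then $\eta(\theta)\le C_n\gamma$ and $n(\theta)\le n$.
\end{lemma}

\begin{proof}
Choose $\nu_1,\dots,\nu_n$ such that the measures $\mu_i^u:=\nu_iP_u$ have pairwise overlaps less than $\alpha\gamma$ at time $u=2\theta$, and hence at all earlier times. Put $m^u=\sum_i\mu_i^u$ and $\theta'=\theta/2$.

\emph{Step 1.} We show that every probability measure $\nu$ satisfies
\begin{equation}\label{e:fill}
|(\nu P_{\theta'}-m^{u+\theta'})_+|\le\gamma\quad\text{for }0\le u\le\theta'\,.
\end{equation}
It suffices to prove the following bound for one step, and to iterate it $\theta'/s$ times: if $u+s\le2\theta$, $\zeta=(\nu-m^u)_+$ and $z=|\zeta|$, then
\[
|(\nu P_s-m^{u+s})_+|\le\max\{\gamma,(1-\alpha)z\}\,.
\]
The left-hand side is at most $z$, so we may assume that $z>\gamma$. We have $|(\mu_i^u-\nu)_+|=|(\nu-\mu_i^u)_+|\ge z$. Choose $\xi_i\le(\mu_i^u-\nu)_+$ with $|\xi_i|=z$. Then $\xi_i\le\mu_i^u$ and $\nu-m^u\le\zeta-\xi_i$.

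The probability measures $\xi_iP_s/z$ have pairwise overlaps less than $\alpha\gamma/z<\alpha$. Since $\omega_{n+1}(s)\ge\alpha$, one of them must have overlap at least $\alpha$ with $\zeta P_s/z$. For this index $i$,
\[
|(\nu P_s-m^{u+s})_+|\le|(\zeta P_s-\xi_iP_s)_+|\le(1-\alpha)z\,.
\]

\emph{Step 2.} Write $\mu_i=\mu_i^\theta$. We show that, for every $\nu$, the measure $\nu P_\theta$ is within $C_n\gamma$ of a convex combination of $\mu_1,\dots,\mu_n$. By \eqref{e:fill} with $u=0$, we have $\nu P_{\theta'}\ge\sum_i\sigma_i$, where $\sigma_i\le\mu_i^{\theta'}$ and the masses $a_i=|\sigma_i|$ add up to at least $1-\gamma$. If $a_i>0$, apply \eqref{e:fill} to $\sigma_i/a_i$ with $u=\theta'$. This gives
\[
|\sigma_iP_{\theta'}\wedge a_im^\theta|\ge a_i(1-\gamma)\,.
\]
Since $\sigma_iP_{\theta'}\le\mu_i$, its overlap with $a_i\mu_j$ is at most $\gamma$ for $j\ne i$. Hence its overlap with $a_i\mu_i$ is at least $a_i-n\gamma$. Summing over $i$ proves the claim.

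In particular, a set which is heavy at time $\theta$ has mass greater than $1/2$ under some $\mu_i$. Therefore $n(\theta)\le n$.

\emph{Step 3.} Let $0\le u\le\theta$. By Step 2, $\mu_iP_u=(\nu_iP_u)P_\theta$ is within $C_n\gamma$ of $\sum_ja_{ij}\mu_j$, for some stochastic matrix $(a_{ij})$. The measures $\mu_iP_u$ have pairwise overlaps at most $\gamma$. Hence $\min\{a_{ij},a_{i'j}\}\le C_n\gamma$ for all $j$ and all $i\ne i'$.

Each row $i$ has an entry $a_{i\varphi(i)}\ge1/n$. For small $\gamma$, it follows that $\varphi$ is a permutation and that all other entries are at most $C_n\gamma$. Thus $\dtv(\mu_iP_u,\mu_{\varphi(i)})\le C_n\gamma$. Apply this with $u/n!$ in place of $u$, and iterate $n!$ times. Since $\varphi^{n!}$ is the identity, we obtain $\dtv(\mu_iP_u,\mu_i)\le C_n\gamma$. Together with Step 2, this gives $\dtv(P_{\theta+u},P_\theta)\le C_n\gamma$.
\end{proof}

\begin{proposition}\label{p:plateau}
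Suppose that $\omega_{N+1}(t_*)\ge\alpha_*>0$ for some $t_*>0$. For every $\gamma>0$ small enough in terms of $N$ and $\alpha_*$, there is $\theta\le t_*\gamma^{-N(N+1)}$ with $\eta(\theta)\le C_N\gamma$ and $n(\theta)\le N$.
\end{proposition}

\begin{proof}
For $1\le l\le N+1$, put
\[
\alpha_l=\alpha_*\gamma^{N+1-l}\,,\qquad t_l=t_*\gamma^{-(N+1)(N+1-l)}\,.
\]
The inequality $\omega_l(t_l)<\alpha_l$ holds for $l=1$ and fails for $l=N+1$. Let $n$ be the largest index for which it holds. Put $s=t_{n+1}$ and $\alpha=\alpha_{n+1}\ge\alpha_*\gamma^{N-1}$, so that $\omega_{n+1}(s)\ge\alpha$. For small $\gamma$, the time $\theta$ of Lemma \ref{l:count} satisfies $2\theta\le s\gamma^{-(N+1)}=t_n$. Hence $\omega_n(2\theta)<\alpha_n=\alpha\gamma$, and the lemma applies.
\end{proof}

\subsection{Diffusion processes}

We now let $P_t$ be the semigroup of \eqref{e:SDE}, under Assumption \ref{a:b}.

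\begin{lemma}\label{l:girsanov}
For every $\kappa>0$ there is $r\in(0,1)$ such that, for all small $\epsilon$ and all $\bm x,\bm x'\in\mathbb B$ with $|\bm x-\bm x'|\le r$,
\[
|P_r(\bm x,\cdot)\wedge P_r(\bm x',\cdot)|\ge e^{-\kappa/(4\epsilon)}\,.
\]
\end{lemma}

\begin{proof}
Let $B$ bound $|\bm b|$ within distance $1$ of $\mathbb B$, and let $\mathbb W_{\bm x}$ be the law of the driftless process on $[0,r]$ started from $\bm x$. Let $F$ be an event on which the path stays within distance $1$ of $\bm x$. Girsanov's theorem and the Cauchy--Schwarz inequality give
\[
\mathbb P_{\bm x}[F]\ge e^{-B^2r/(2\epsilon)}\,\mathbb W_{\bm x}[F]^2\,.
\]
The Gaussian laws of the endpoint under $\mathbb W_{\bm x}$ and $\mathbb W_{\bm x'}$ have overlap at least $e^{-r/\epsilon}$ for small $\epsilon$. The driftless path moves by more than $1$ with probability $O(e^{-c/(r\epsilon)})$, where $c>0$ depends only on $d$. If $r$ is small, this probability is less than $\frac14e^{-r/\epsilon}$ for small $\epsilon$.

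Fix $A\subset\mathbb R^d$. Either the driftless path from $\bm x$ ends in $A$, or the one from $\bm x'$ ends in $A^c$, with probability at least $\frac14e^{-r/\epsilon}$ and without moving by more than $1$. Hence
\[
P_r(\bm x,A)+P_r(\bm x',A^c)\ge\tfrac1{16}\,e^{-(2+B^2/2)r/\epsilon}\,.
\]
The infimum over $A$ of the left-hand side is the overlap. It remains to take $r$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:diff}]
Take $r$ from Lemma \ref{l:girsanov} and put $p=e^{-\kappa/(4\epsilon)}$. Partition $\mathbb B$ into $N_0$ cells of diameter at most $r$, and let $N=4N_0-1$. We couple $N+1$ copies of the process, with arbitrary initial laws, in rounds of duration $1+r$.

In each round, the copies first run independently for time $1$. By Assumption \ref{a:b} and Markov's inequality, with probability at least $1/2$ more than $2N_0$ of them are then in $\mathbb B$, so that two share a cell. In that case we choose such a pair and couple its positions at time $r$ later optimally, while the other copies move independently. Otherwise all copies continue independently. As soon as some pair has met, we keep this pair together and let the other copies run independently.

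Each round produces a meeting with probability at least $p/2$. By the time $t_*=(1+r)\lceil2/p\rceil$, some pair has therefore met with probability at least $1/2$. There are at most $(N+1)^2/2$ pairs, so
\[
\omega_{N+1}(t_*)\ge(N+1)^{-2}\,.
\]
For small $\epsilon$ we have $t_*\le e^{\kappa/(2\epsilon)}$. Proposition \ref{p:plateau}, with $\gamma=\exp\{-\kappa/(2N(N+1)\epsilon)\}$, completes the proof.
\end{proof}

\section{Mixing time}\label{s:mix}

Corollary \ref{c:TV} compares the distances from equilibrium. To compare mixing times, we need to know that $\widehat D$ crosses the level $\delta$ at a definite speed. Since the chain depends on $\epsilon$, this must hold uniformly in the rates. The next lemma is such a uniform form of the strict monotonicity in \cite[Lemma 5.3]{Lee}.

\begin{lemma}\label{l:finite}
Let $N,K\in\mathbb N$, $\delta\in(0,1/2)$ and $a\in(0,1)$. There is $c>0$ with the following property. If a Markov chain has between $2$ and $N$ states and $T:=\mathfrak T^{\rm mix}(\delta)<\infty$, then
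\[
\widehat D((1+a)T)\le(1-c)\delta\,,\qquad\widehat D((1-a)T)\ge\frac\delta{1-c}\,,\qquad\widehat D(KT)\ge c\,.
\]
\end{lemma}

\begin{proof}
Since $\widehat D$ is continuous and $\widehat D(0)\ge1/2$, we have $\widehat D(T)=\delta$. Fix states $i,i'$. Run two independent copies from $i$ and $i'$, and merge them when they meet. Let $m(t)$ be the probability that they have met by time $t$. Their laws at time $T$ have overlap at least $1-2\delta$, so the Cauchy--Schwarz inequality gives
\[
m(T)\ge\sum_je^{TQ}(i,j)\,e^{TQ}(i',j)\ge(1-2\delta)^2/N\,.
\]

Let $J=\lceil N^2/a\rceil$, and let $S$ be the transition matrix of the pair over the time $T/J$. It has size at most $N^2$, and its eigenvalues lie in the closed unit disc. By the Cayley--Hamilton theorem, $S^J$ is a linear combination of the powers $S^l$, $l<N^2$, with coefficients bounded in terms of $N$ and $J$. Applying this identity to the indicator of the diagonal, we obtain
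\[
m(T)\le C(N,J)\max_{l<N^2}m(lT/J)\le C(N,J)\,m(aT)\,.
\]
Hence any two rows of $e^{aTQ}$ are at distance at most $1-c$. It follows that $\widehat D(t+aT)\le(1-c)\widehat D(t)$ for all $t\ge0$, which gives the first two inequalities.

For the last one, let $\Pi$ be the matrix whose rows are all equal to $\widehat\mu$, and put $L=e^{TQ/N}-\Pi$. In the operator norm of $\ell^\infty$, we have $\|L\|\le2$ and $\|L^k\|=2\widehat D(kT/N)$ for $k\ge1$. Let $\varrho\le1$ be the spectral radius of $L$. The Cayley--Hamilton theorem gives $2\delta=\|L^N\|\le C_N\varrho$. Therefore
\[
2\widehat D(KT)=\|L^{KN}\|\ge\varrho^{KN}\ge(2\delta/C_N)^{KN}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mix}]
Let $\theta_\epsilon$ be given by Theorem \ref{t:diff}, and let $\eta_\epsilon$ be the exponentially small bound on $\eta(\theta_\epsilon)$. By Corollary \ref{c:TV},
\begin{equation}\label{e:DD}
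\sup_{t\ge\theta_\epsilon}|D_\epsilon(t)-\widehat D_\epsilon(t)|\le C\eta_\epsilon\,.
\end{equation}
The chain has at least two states, since otherwise $T_\epsilon^{\rm mix}(1/4)\le\theta_\epsilon\le e^{\kappa/\epsilon}$.

Fix $\delta\in(0,1/2)$ and put $T=\mathfrak T_\epsilon^{\rm mix}(\delta)$. This time is finite for small $\epsilon$, by \eqref{e:DD} and the uniform ergodicity of the diffusion. The bound on the jump rates gives $\widehat D_\epsilon(t)\ge1/2-C\eta_\epsilon t/\theta_\epsilon$, so $T/\theta_\epsilon\to\infty$. Fix $a\in(0,1)$. By Lemma \ref{l:finite} and \eqref{e:DD},
\[
D_\epsilon((1+a)T)<\delta<D_\epsilon((1-a)T)
\]
for all small $\epsilon$. Since $D_\epsilon$ is nonincreasing, $(1-a)T\le T_\epsilon^{\rm mix}(\delta)\le(1+a)T$. This proves the first assertion.

In particular, $T_\epsilon^{\rm mix}(1/4)\le2\,\mathfrak T_\epsilon^{\rm mix}(1/4)$ for small $\epsilon$. The second assertion now follows from \eqref{e:DD} and the last inequality of Lemma \ref{l:finite}.
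\end{proof}

\end{document}
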